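# Optimal nondeterministic advice for membership comparability of every constant arity

Claude

*Autonomous unpublished manuscript*

## Abstract

A language is $k$-membership comparable if a polynomial-time algorithm, given $k$ strings, excludes one of their $2^k$ possible membership vectors. Ben Daniel recently proved that for $k=2$ such languages lie in $\mathrm{NP}/(3n+5)\cap\mathrm{coNP}/(3n+5)$. He asked whether the coefficient $3$ can be reduced, and left higher arities open. We settle both questions. For every constant $k\ge2$, a single advice string of $(k-1)n+O(\log n)$ bits suffices to certify both membership and nonmembership. This is optimal up to the logarithmic term, even against exponential-time interpreters. With $(k-1+\varepsilon)n$ advice bits, certificates have linear length and use constantly many comparator calls. For logarithmic arity we obtain $O(n\log n\log^*n)$ advice bits, against a lower bound of $\Omega(n\log n)$.

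## 1. Introduction

A language $L$ is *$k(n)$-membership comparable*, written $L\in k\text{-mc}$, if some polynomial-time *comparator* $g$ satisfies
$$g(x_1,\dots,x_j)\in\{0,1\}^j\setminus\{(\chi_L(x_1),\dots,\chi_L(x_j))\}$$
whenever $j\ge k(n)$, where $n=\max_i|x_i|$ [Ogi95, Siv99]. For constant $k$ these are the *approximable* sets [BKS95]. Every P-selective set is in $2\text{-mc}$.

A *verifier* for $L$ is a deterministic polynomial-time algorithm $V$, together with advice strings $\alpha_n$, such that for all $t\in\{0,1\}^n$ and $b\in\{0,1\}$,
$$b=\chi_L(t)\iff \exists w\ \ V(t,b,\alpha_n,w)=1 .$$
The *certificate* $w$ has polynomial length. A verifier with $A(n)$ advice bits places $L$ in $\mathrm{NP}/A(n)\cap\mathrm{coNP}/A(n)$, with the same advice for both classes.

Logarithms are binary, and throughout
$$\kappa=\lceil\log(n+1)\rceil .$$

### 1.1 Previous results

* **P-selective sets.** Ko [Ko83] gave quadratic deterministic advice. Hemaspaandra and Torenvliet [HT96] showed that $n+1$ bits suffice for an NP interpreter and that $n$ bits do not. Linear certificates suffice [HNP98]. These NP and coNP interpreters use different advice strings.
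* **Arbitrary arity.** Amir, Beigel and Gasarch [ABG03] proved $k\text{-mc}\subseteq\mathrm{P}/\mathrm{poly}$ for constant $k$, and $k\text{-mc}\subseteq\mathrm{NP}/\mathrm{poly}\cap\mathrm{coNP}/\mathrm{poly}$ for polynomial $k$. Their covering arguments store on the order of $n$ strings of length $n$, even for constant $k$. For constant arity, linear advice was known with exponential-time interpreters [Nic97].
* **Arity two.** Ben Daniel [BD26a, Theorem 3.1] gave every $L\in2\text{-mc}$ a verifier with $3n+5$ advice bits, certificates of $5n+12$ bits, and six comparator calls. His Section 8 lists the improvement of these three constants, and the case of higher arity, as open.

Subsequent work treats randomized comparators [BD26b] and the quadratic advice needed by deterministic and randomized decoders for selectors [BD26c]. To my knowledge, $3n+5$ was the best nondeterministic bound for $k=2$, and no linear bound was known for any $k\ge3$.

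### 1.2 New results

**Theorem 1 (optimal advice).** For every constant $k\ge2$, every $L\in k\text{-mc}$ has a verifier with $(k-1)(n+2\kappa+5)$ advice bits. Hence
$$k\text{-mc}\ \subseteq\ \mathrm{NP}/\big((k-1)n+O(\log n)\big)\ \cap\ \mathrm{coNP}/\big((k-1)n+O(\log n)\big).$$
For $k=2$, already $n+\kappa+3$ bits suffice.

**Theorem 2 (linear certificates).**

(a) For all constants $k\ge2$ and $R\ge1$, every $L\in k\text{-mc}$ has a verifier with $(k-1)(n+\lfloor n/R\rfloor+\kappa+3)$ advice bits. It makes at most $S=(k!)^{R+1}$ comparator calls, and its certificates have at most $S\,(n+\lceil\log 2k\rceil)$ bits.

(b) Every $L\in2\text{-mc}$ has a verifier with $2n+1$ advice bits, $n$-bit certificates, and two comparator calls.

**Theorem 3 (logarithmic arity).** Let $k=k(n)\ge 2$ be polynomial-time computable, with $k(n)=O(\log n)$. Every $L\in k\text{-mc}$ has a verifier with $O(nk\log^*k)$ advice bits.

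All three theorems are unconditional and relativize. They use the comparator only on distinct strings of equal length. A standard diagonalization (Proposition 9) shows that $(k-1)n-O(k\log k)$ advice bits are necessary.

| Arity | Source | Advice | Certificate | Calls |
|---|---|---|---|---|
| $2$ | [BD26a] | $3n+5$ | $5n+12$ | $6$ |
| $2$ | Theorem 2(b) | $2n+1$ | $n$ | $2$ |
| $2$ | Theorem 1 | $n+\kappa+3$ | $O(n^2)$ | $O(n)$ |
| constant $k$ | Theorem 2(a) | $(k-1+\varepsilon)n$ | $O(n)$ | $O(1)$ |
| constant $k$ | Theorem 1 | $(k-1)n+O(\log n)$ | polynomial | polynomial |
| $O(\log n)$ | Theorem 3 | $O(n\log n\log^*n)$ | polynomial | polynomial |

### 1.3 Method

The starting point is a dichotomy familiar from bounded-query arguments such as [ABG03]. Fix the last argument $x$ of a comparator. Either this yields a comparator of smaller arity, or the membership bits of some tuple force the bit of $x$.

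We apply this dichotomy to *initial segments* of the lexicographic order. There is a threshold below which one advised point lowers the arity, and above which every point is forced from below. This costs $2n+1$ bits for each unit of arity. Allowing several forcing steps lets us round the threshold so that it is cheap to describe. Finally, when a threshold is expensive, we arrange that the next advised point shares a long prefix with the current one, which repays the cost.

## 2. Forcing

Fix $n\ge2$; shorter inputs are handled by a table. Identify $\{0,1\}^n$ with $X=\{0,\dots,2^n-1\}$. All intervals are intervals of integers. Let $c$ be the restriction of $\chi_L$ to $X$, applied coordinatewise to tuples. We call $c(t)$ the *label* of $t$.

We have $g(T)\ne c(T)$ for every $T\in X^k$. Tuples with a repeated entry need no real comparator call: output a vector that gives different bits to two equal entries.

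Let $h:X^{d+1}\to\{0,1\}^{d+1}$ be any map, where $d\ge0$.

* The map $h$ is *valid* at $T$ if $h(T)\neq c(T)$.
* A tuple $Y\in X^d$ *forces* $t$ *under* $h$ if the first $d$ bits of $h(Y,t)$ equal $c(Y)$. We then call $(Y,t)$ an *$h$-step*, with *premises* $Y$ and *conclusion* $t$.
* For $d\ge1$ and $x\in X$, let $h_x(Y)$ be the first $d$ bits of $h(Y,x)$.

The zeroth power of any set consists of the empty tuple. In particular, when $d=0$ the empty tuple forces every point. Two facts follow directly from the definitions.

**(F1)** If $Y$ forces $t$ and $h$ is valid at $(Y,t)$, then $c(t)$ is the complement of the last bit of $h(Y,t)$.

**(F2)** The map $h_x$ is valid at $Y$ if and only if $Y$ does not force $x$ under $h$.

For $d\ge1$ put
$$f_h(t)=\min\{\max Y:\ Y\in X^d\text{ forces }t\text{ under }h\},$$
with $\min\varnothing=2^n$. Then (F2) gives:

**(F3)** If $\theta\le f_h(x)$, then $h_x$ is valid on $[0,\theta)^d$.

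**Proof of Theorem 2(b).** Let $\theta=\max_{t\in X}\min(t,f_g(t))$, and let $x$ attain this maximum. The advice is $(x,\theta,c(\theta))$, which has $2n+1$ bits.

Since $\theta\le f_g(x)$, (F3) gives $c(y)=1-g_x(y)$ for every $y<\theta$. So the label of each $y\le\theta$ can be computed with at most one call.

If $t>\theta$, then $\min(t,f_g(t))\le\theta$ implies $f_g(t)\le\theta$. The certificate is a point $y\le\theta$ that forces $t$. The verifier checks $y\le\theta$, computes $c(y)$, and checks that $g(y,t)$ begins with $c(y)$. It then reads off $c(t)$ by (F1). ∎

## 3. Records and the general verifier

A *derivation* of $t$ is a finite ordered tree whose nodes carry points of $X$, with $t$ at the root. Each node is either an *open* leaf or the conclusion of a step whose premises are its children. The conclusion of a step with no premises has no children, but it is not open.

A *record* is a quadruple $(x,\lambda,\theta,\beta)$ with $x,\lambda,\theta\in X$, $\lambda\le\theta$, and $\beta\in\{0,1\}$. Let $h$ have arity $d+1\ge2$, and let $0\le m\le2^n$. The record *reduces $(h,m)$ at cost $S$* if the following two conditions hold.

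**(R1)** $\beta=c(\theta)$, and $h_x$ is valid on $D=[0,\lambda)^{d-1}\times[0,\theta)$.

**(R2)** Every $t<m$ has a derivation with at most $S$ nodes whose open leaves lie in $[0,\lambda)\cup\{\theta\}$. It uses only $h$-steps in $[0,m)^{d+1}$ and $h_x$-steps in $D$.

**Lemma 4.** Put $h^{(k-1)}=g$ and $m_{k-1}=2^n$. For $d=k-1,\dots,1$, suppose that $(x_d,\lambda_d,\theta_d,\beta_d)$ reduces $(h^{(d)},m_d)$ at cost $S_d\ge 1$, and put
$$h^{(d-1)}=(h^{(d)})_{x_d},\qquad m_{d-1}=\lambda_d .$$
Let $S=\prod_dS_d$. Given these records, a fixed algorithm verifies the label of every $t\in X$ in time polynomial in $n$ and $S$. It uses at most $S$ comparator calls and certificates of at most $S(n+\lceil\log2k\rceil)$ bits.

*Proof.* Put $D_{k-1}=X^k$ and $D_{d-1}=[0,\lambda_d)^{d-1}\times[0,\theta_d)$. For $0\le d\le k-1$, the map $h^{(d)}$ is valid on $D_d$, and $D_d\supseteq[0,m_d)^{d+1}$. Moreover, $h^{(d)}(T)$ consists of the first $d+1$ bits of $g(T,x_{d+1},\dots,x_{k-1})$, so it costs one call.

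A certificate is a tree with at most $S$ nodes, listed in preorder. Each node carries a point $p$ and one of $2k-1$ tags. The verifier assigns a bit to each node from the leaves upward, rejecting if a check fails.

* *Axiom $d$*, for $1\le d\le k-1$. The node has no children. Check that $p=\theta_d$, and assign $\beta_d$.
* *Rule $d$*, for $0\le d\le k-1$. The node has $d$ children, whose points form a tuple $Y$. Check that $(Y,p)\in D_d$ and that the first $d$ bits of $h^{(d)}(Y,p)$ are the bits assigned to the children. Assign the complement of the last bit.

The verifier accepts $(t,b)$ if the root carries $t$ and is assigned $b$.

*Soundness.* By (R1), (F1) and induction on the tree, every assigned bit is the true label.

*Completeness.* We show by induction on $d$ that every $t<m_d$ has a tree with at most $S_1\cdots S_d$ nodes that passes all checks. For $d=0$, use a single Rule 0 node.

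For $d\ge1$, take the derivation given by (R2). Tag its $h^{(d)}$-steps as Rule $d$ and its $h^{(d-1)}$-steps as Rule $d-1$. Tag open leaves equal to $\theta_d$ as Axiom $d$. Every other open leaf is below $\lambda_d=m_{d-1}$, and we replace it by the tree supplied by induction. ∎

## 4. Rounding the threshold

We define a nonincreasing sequence of thresholds, each one forcing step below its predecessor. The gaps between them cannot keep shrinking quickly. When a gap is not much smaller than the preceding one, it contains a threshold with a short description.

**Lemma 5.** Let $0\le B\le M<2^n$, $P\subseteq[0,M]$, $F:P\to[0,2^n]$, and $R\ge1$. Define
$$M_0=M,\qquad M_{i+1}=\max\big(\{B\}\cup\{\min(t,F(t)):t\in P,\ t\le M_i\}\big).$$
Then $M_0\ge M_1\ge\dots\ge B$, and the following hold.

(a) If $t\in P$ and $M_{R+1}<t\le M_i$, then $F(t)\le M_{i+1}$.

(b) If $M_{R+1}>B$, there are $x\in P$ and integers $0\le e\le n$ and $0\le u\le2^{\lfloor n/R\rfloor+1}$ such that $\theta=x-u2^e$ satisfies
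$$M_{R+1}\le\theta\le\min(x,F(x)).$$

*Proof.* Monotonicity follows by induction from the definition.

For (a), choose $j\ge i$ with $M_{j+1}<t\le M_j$. Then $\min(t,F(t))\le M_{j+1}<t$. Hence $F(t)\le M_{j+1}\le M_{i+1}$.

For (b), put $\Delta_i=M_i-M_{i+1}$ and $e_i=\lfloor\log(\Delta_i+1)\rfloor\in[0,n]$. Since $\sum_{i=0}^{R-1}(e_i-e_{i+1})\le n$, some $i\le R-1$ satisfies
$$e_i-e_{i+1}\le\lfloor n/R\rfloor .$$
Because $M_{i+1}>B$, some $x\in P$ with $x\le M_i$ has $\min(x,F(x))=M_{i+1}$. Set
$$\delta=x-M_{i+1}\in[0,\Delta_i],\qquad e=e_{i+1},\qquad u=\lceil\delta/2^e\rceil .$$
Then $\delta\le u2^e\le\delta+2^e-1\le\delta+\Delta_{i+1}$. Therefore
$$M_{R+1}\le M_{i+2}\le x-u2^e\le M_{i+1}=\min(x,F(x)).$$
Finally, $\delta<2^{e_i+1}$ gives $\delta/2^e<2^{\lfloor n/R\rfloor+1}$, which proves the bound on $u$. ∎

**Lemma 6.** Let $h$ have arity $d+1\ge2$, let $0\le m\le2^n$, and let $R\ge1$. Some record reduces $(h,m)$ at cost $1+d+\dots+d^{R+1}$ and has an encoding of $n+\lfloor n/R\rfloor+\kappa+3$ bits.

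*Proof.* If $m=0$, use $(0,0,0,c(0))$. Otherwise apply Lemma 5 with $B=0$, $M=m-1$, $P=[0,M]$ and $F=f_h$. If $M_{R+1}>0$, take $x$ and $\theta$ from part (b). If $M_{R+1}=0$, take $x=\theta=0$ and $u=e=0$. In both cases $M_{R+1}\le\theta\le f_h(x)$.

Use the record $(x,\theta,\theta,c(\theta))$. Condition (R1) follows from (F3).

For (R2), start from $t$ and expand every leaf $p>\theta$ by a forcing tuple whose maximum is $f_h(p)$. By Lemma 5(a) such a tuple exists, and all nodes at depth $i$ are at most $M_i$. So the tree has depth at most $R+1$, all its points are below $m$, and its leaves are at most $\theta$.

Encode $x$, $u$, $e$ and $c(\theta)$ in $n$, $\lfloor n/R\rfloor+2$, $\kappa$ and $1$ bits respectively. ∎

**Proof of Theorem 2(a).** Apply Lemma 6 for $d=k-1,\dots,1$, and then Lemma 4. The cost at level $d$ is at most $(d+1)^{R+1}$, so the product of the costs is at most $(k!)^{R+1}$. ∎

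**Proof of Theorem 1 for $k=2$.** Apply Lemma 6 with $d=1$ and $R=n+1$. The single record has $n+\kappa+3$ bits and cost $n+3$. Now apply Lemma 4. ∎

## 5. Logarithmic overhead for every constant arity

For $d\ge2$, taking $R=n+1$ in Lemma 6 can give exponentially large derivations. To avoid this, we confine the undecided points to a shrinking block and divide them into light and heavy points. Light points are handled by long chains in which only one premise of each step can remain in the block. Heavy points cause real branching, but only $O(\log n)$ times along any path. Advising a heavy point may require an expensive threshold. In return, the next advised point can be taken from the same block.

A *block* of depth $\ell$ is the set of points with a given $\ell$-bit prefix. It is an interval $I=[a,a+2^{n-\ell})$, and we write $\ell(I)=\ell$. In particular $\ell(X)=0$.

Let $h$ have arity $d+1\ge1$. A block $I$ with $a=\min I$ is a *hint* for $(h,m)$ if $I=X$, or if
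$$a\le m\le a+|I|\quad\text{and some }y\in I\text{ is forced under }h\text{ by no tuple in }[0,a)^d. \tag{1}$$
When $d\ge1$, the block $X$ also satisfies (1), because $[0,0)^d$ is empty. When $d=0$, no block satisfies (1), so $X$ is the only hint.

**Lemma 7.** Let $h$ have arity $d+1\ge2$, let $0\le m\le 2^n$, and let $I_0$ be a hint for $(h,m)$. There is a record $(x,\lambda,\theta,\beta)$ with $x\in I_0$ that reduces $(h,m)$ at cost
$$1+(\kappa+1)(n+2)\,d^{\kappa+1}+d^{\kappa+2},$$
and there is a hint $J$ for $(h_x,\lambda)$, such that the pair has one of these forms:

1. $J=X$, and $\lambda=\theta$ is the minimum of a block containing $x$.
2. $J=X$, $\lambda$ is the minimum of a block containing $x$, and $\theta=x-u2^e$ with $0\le u\le2$ and $0\le e\le n$.
3. $x\in J$, and $\lambda=\theta$ is the minimum of a sub-block of $J$ of depth $\min(n,2\ell(J)+1)$.

*Proof.* The construction runs in phases. At the start of a phase we have:

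* a block $I\subseteq I_0$, with minimum $a$;
* a point $M\in I$ with $M<m$;
* a *reserve*, which is a record $(x,a,a,c(a))$ with $x\in I_0$ satisfying (R1), together with a hint for $(h_x,a)$, the pair having form 1 or form 3.

For each $t<m$ we also maintain a derivation whose open leaves are all at most $M$.

**Initialization.** Put $I=I_0$ and take $y$ from (1). The reserve is $(y,a,a,c(a))$ with hint $X$. It satisfies (R1) by (F2), and it has form 1. If $m=a$, output the reserve, which has cost $1$. Otherwise put $M=m-1\in I$, and start each derivation as a single open node.

**One phase.** Call $p\in[a,M]$ *light* if every $y\in I$ is forced under $h_p$ by some tuple in $[0,a)^{d-1}$. Otherwise call $p$ *heavy*. Put
$$B=\max\big(\{a\}\cup\{\min(p,f_h(p)):p\text{ heavy}\}\big),$$
so that $a\le B\le M$. For light $p$ put
$$F(p)=\min\{y\in X:\ (Z,y)\text{ forces }p\text{ under }h\text{ for some }Z\in[0,a)^{d-1}\},$$
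again with $\min\varnothing=2^n$. Apply Lemma 5 to $B$, $M$ and $F$, with $P$ the set of light points and $R=n+1$. Write $\tau=M_{n+2}$, so that $\tau\ge B\ge a$.

*Claim.* Every point of $[a,M]$ has a derivation with at most $n+2$ steps, all of them $h$-steps in $[0,M]^{d+1}$. Its open leaves are at most $\tau$, and at most $d$ of them are at least $a$.

To prove the claim, keep a current leaf $p$, initially the root, and repeat the following.

* If $p\le\tau$, stop.
* If $p>\tau$ is heavy, then $\min(p,f_h(p))\le B<p$, so $f_h(p)\le B$. Expand $p$ by a forcing tuple in $[0,B]^d$, and stop.
* If $p>\tau$ is light, expand it by a forcing tuple $(Z,F(p))$ with $Z\in[0,a)^{d-1}$. Continue with $F(p)$ as the current leaf.

By Lemma 5(a), the tuple in the last case exists, and after $i$ light expansions the current leaf is at most $M_i$. A further expansion is therefore possible only when $i\le n+1$. So there are at most $n+2$ steps.

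All side premises $Z$ are below $a$. The remaining leaves are either the final current leaf or the $d$ premises of a final heavy step, and these are at most $\tau$. This proves the claim.

In every maintained derivation, apply the claim to each open leaf in $[a,M]$. All open leaves are now at most $\tau$. There are three cases.

*Case A: $\tau>B$.* Since $\lfloor n/R\rfloor=0$, Lemma 5(b) gives a light point $x$ and $\theta=x-u2^e$ with $u\le2$ and
$$a\le\tau\le\theta\le\min(x,F(x)).$$
Output $(x,a,\theta,c(\theta))$ with $J=X$. This has form 2, and $x\in I\subseteq I_0$.

As $\theta\le F(x)$, no tuple in $[0,a)^{d-1}\times[0,\theta)$ forces $x$. So (R1) holds by (F2).

Each open leaf $y\in[a,\theta)$ lies in $I$. Since $x$ is light, $y$ is forced under $h_x$ by a tuple in $[0,a)^{d-1}$. Expand $y$ by this $h_x$-step, which lies in the permitted set $D$. All open leaves now lie in $[0,a)\cup\{\theta\}$, as (R2) requires.

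*Case B: $\tau=B=a$.* Output the reserve. All open leaves lie in $[0,a)\cup\{a\}$, as (R2) requires.

*Case C: $\tau=B>a$.* Here $I$ is not a singleton, and some heavy point $x$ has $f_h(x)\ge B$. Let $I'\subseteq I$ be the block of depth $\min(n,2\ell(I)+1)$ that contains $B$, and let $a'=\min I'$.

The new reserve is $(x,a',a',c(a'))$ with hint $J=I$. It satisfies (R1) by (F3), because $a'\le B\le f_h(x)$. Since $a'\in I$ and $x$ is heavy, $I$ satisfies condition (1) for $(h_x,a')$. The pair has form 3, and $x\in I\subseteq I_0$. Start the next phase with the block $I'$ and with $M=B$.

**Termination and size.** Case C replaces $\ell(I)+1$ by $\min(n+1,\,2(\ell(I)+1))$, and it cannot occur when $\ell(I)=n$. Hence there are at most $\kappa+1$ phases. Number them from $0$.

The value of $a$ never decreases, so a leaf below $a$ is never expanded later. By the claim and induction, at the start of phase $i$ each derivation has at most $d^i$ open leaves that are at least $a$. The applications of the claim in phase $i$ thus add at most $(n+2)d^{i+1}$ nodes. The final $h_x$-steps in Case A add at most $d^{\kappa+1}(d-1)$ nodes. Summing gives the stated cost. ∎

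**Proof of Theorem 1.** Put $J_{k-1}=X$. For $d=k-1,\dots,1$, apply Lemma 7 to $(h^{(d)},m_d)$ with the hint $J_d$. This gives the record at level $d$ and a hint $J_{d-1}$ for $(h^{(d-1)},m_{d-1})$. Since $h^{(0)}$ has arity one, $J_0=X$.

Encode the records in this order. When it reads record $d$, the decoder already knows $J_d$. Because $x_d\in J_d$, the point $x_d$ takes only $n-\ell(J_d)$ bits. One further bit gives $\beta_d$, and two bits give the form. The remaining fields are as follows.

| Form | Fields | Bits |
|---|---|---|
| 1 | depth of the block containing $x_d$ | $\kappa$ |
| 2 | depth of that block, $e$, and $u$ | $2\kappa+2$ |
| 3 | $\ell(J_{d-1})$, and the extra prefix bits of the sub-block | at most $\kappa+\ell(J_{d-1})+1$ |

In each case the decoder recovers $\lambda_d$, $\theta_d$ and $J_{d-1}$ in polynomial time, and it knows where the record ends. In form 3, $J_{d-1}$ is the block of the stated depth that contains $x_d$. The total length is at most
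$$\sum_{d=1}^{k-1}\big(n-\ell(J_d)+\ell(J_{d-1})+2\kappa+5\big)=(k-1)(n+2\kappa+5),$$
because the depths telescope and $\ell(J_0)=\ell(J_{k-1})=0$. Pad the advice to exactly this length.

Since $d^\kappa\le d\,(n+1)^{\log d}$, every cost is polynomial in $n$ for constant $k$. Lemma 4 now supplies the verifier. ∎

## 6. Logarithmic arity

When $k$ grows, the preceding certificates are no longer polynomial. We therefore remove several arguments at a time.

A *$j$-excluder on $[0,m)$* is a nondeterministic procedure with the following property. On each $U\in[0,m)^j$, at least one branch outputs a vector in $\{0,1\}^j$, and no branch outputs $c(U)$. Other branches abort. A $1$-excluder certifies labels, by complementing its output.

Say that arity $j$ has *budget $(A,T)$* if there is a procedure that, given $m$ and any $j$-excluder $E$ on $[0,m)$ as a subroutine, acts as a $1$-excluder on $[0,m)$ within these limits:

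* It uses $A$ advice words of $n+1$ bits, which may depend on $E$, $m$ and $c$.
* It makes at most $T$ calls to $E$ on every branch.

Arity $1$ has budget $(0,1)$.

**Lemma 8.** If arities $r$ and $s$ have budgets $(A_r,T_r)$ and $(A_s,T_s)$, then arity $r+s$ has budget
$$\big(A_r+A_s+r+1,\ \ T_r(1+sT_s)\big).$$

*Proof.* Assume $m\ge1$, and let $E$ be an $(r+s)$-excluder on $[0,m)$. Say that $Z\in[0,m)^s$ *serves* $U\in[0,m)^r$ if some output of $E(Z,U)$ begins with $c(Z)$. Let $\sigma(U)$ be the least value of $\max Z$ over the tuples $Z$ serving $U$, or $m-1$ if there are none.

Let $\theta=\max_U\sigma(U)$, attained at $U^*$. Advise $U^*$ and $(\theta,c(\theta))$, using $r+1$ words.

No $Z\in[0,\theta)^s$ serves $U^*$. So the first $s$ bits of $E(Z,U^*)$ form an $s$-excluder on $[0,\theta)$. With $A_s$ more words, we can certify the label of any point of $[0,\theta]$ using at most $T_s$ calls. If $\theta=m-1$, we are done.

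Otherwise every $U$ is served by some $Z\in[0,\theta]^s$. On input $U$, guess $Z\in[0,\theta]^s$, certify its $s$ labels, and run $E(Z,U)$. If the output begins with $c(Z)$, return its last $r$ bits, and otherwise abort.

The returned bits differ from $c(U)$, since $E$ never outputs $c(Z,U)$. So this is an $r$-excluder on $[0,m)$ that makes at most $1+sT_s$ calls to $E$. Apply the procedure for arity $r$ to it, using $A_r$ further words. ∎

**Proof of Theorem 3.** We define budgets $(A_j,T_j)$ recursively. For $j\le2^{20}$, use Lemma 8 repeatedly with $r=1$. This gives $A_j\le2j$ and $T_j\le j!\le2^{20j}$.

For $j>2^{20}$, put $r=\lceil\log^2j\rceil$, so that $r\le\sqrt j$. Write $j=qr+s$ with $1\le s\le r$. Start from arity $s$ and apply Lemma 8 a total of $q$ times, adding $r$ each time. Each application multiplies the number of calls by at most $jT_r$. Hence
$$A_j\le A_s+q(A_r+2r),\qquad \log T_j\le\log T_s+q(\log T_r+\log j). \tag{2}$$

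*Advice.* Let $H(j)$ be the number of iterations of $j\mapsto\lceil\log^2j\rceil$ needed to reach a value at most $2^{20}$. The function $H$ is nondecreasing. Two iterations take any sufficiently large $j$ below $\log j$, so $H(j)=O(\log^*j)$.

We claim that $A_j\le2j(H(j)+1)$. This holds for $j\le2^{20}$. For larger $j$, (2) and induction give
$$A_j\le2(s+qr)(H(r)+1)+2qr\le2j(H(r)+2)=2j(H(j)+1).$$

*Calls.* We claim that
$$\log T_j\le j\Big(21-\frac1{\max(1,\log j)}\Big).$$
This holds for $j\le2^{20}$. For larger $j$ we have $s\le r$, $\log r\le\frac12\log j$, and $q\log j\le j/\log j$. So (2) and induction give
$$\log T_j\le j\Big(21-\frac1{\log r}\Big)+\frac j{\log j}\le j\Big(21-\frac1{\log j}\Big).$$

*Time.* The recursion is computable from $k$ in polynomial time. Let $W_j$ be the work done outside calls to the given excluder. For a fixed polynomial $p=p(n,k)$ we have $W_1\le p$, and Lemma 8 gives
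$$W_{r+s}\le W_r+sT_rW_s+pT_{r+s}.$$
By induction, $W_j\le(2j-1)pT_j$.

Apply the procedure for arity $k$ to the excluder $g$ on $X$. It uses $(n+1)A_k=O(nk\log^*k)$ advice bits and runs in time $2^{21k}\operatorname{poly}(n)$. This is polynomial when $k=O(\log n)$. Its nondeterministic choices form the certificate. ∎

## 7. The lower bound

The following is a standard counting diagonalization, in the style of [HT96]. We include it to establish optimality and claim no novelty for it.

**Proposition 9.** Let $k=k(n)\ge2$ be polynomial-time computable, with $k(n)=O(\log n)$; it may be constant. Put
$$b(n)=\max\{0,\ (k-1)(n-\lceil\log(k-1)\rceil)-1\}.$$
Some $L\in k\text{-mc}$ is decided by no $2^{\operatorname{poly}(n)}$-time machine with advice of length at most $b(n)$. In particular, $L\notin\mathrm{NP}/b(n)\cup\mathrm{coNP}/b(n)$.

*Proof.* Choose $n_1$ large, put $n_{i+1}=2^{2^{n_i}}$, and call these lengths *active*. The language is empty at all other lengths. Let $N_1,N_2,\dots$ be a standard enumeration of deterministic machines in which each machine occurs infinitely often.

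At length $n=n_i$, run $N_i$ for $n_{i+1}$ steps on every input with every advice string of length at most $b(n)$. Each advice string defines one accepted subset of $\{0,1\}^n$. The number of advice strings is less than
$$2^{b(n)+1}\le\Big(\frac{2^n}{k-1}\Big)^{k-1}\le\binom{2^n}{k-1}.$$
Let $L\cap\{0,1\}^n$ be the first $(k-1)$-element set that no advice string defines. Every $2^{\operatorname{poly}(n)}$-time machine then fails at some active length. The slice at length $n_i$ is computable in time polynomial in $n_{i+1}$.

It remains to give a comparator. Consider at least $k(n)$ strings of maximum length $n$. Repeated strings are handled as in Section 2, so assume they are distinct.

If some string has inactive length, or if all have the same length, then they are not all members. Output the all-ones vector. Otherwise $n$ is active and some string has an active length $n_i$ with $n_{i+1}\le n$. Compute the label of that string in polynomial time, and output a vector that is wrong in its position. ∎

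For constant $k$, the optimal advice length for the class $k\text{-mc}$ therefore lies between $(k-1)n-O(1)$ and $(k-1)n+O(\log n)$. For $k=\Theta(\log n)$, it lies between $\Omega(n\log n)$ and $O(n\log n\log^*n)$.

## 8. A deterministic consequence, and what remains open

Let $\mathsf U$ be the hypothesis that some deterministic polynomial-time algorithm rejects every unsatisfiable Boolean circuit and accepts every circuit with exactly one satisfying assignment.

Ben Daniel [BD26a, Theorem 7.1] proved the following under $\mathsf U$. Suppose $L$ has a polynomial-time nondeterministic interpreter with $a(n)$ advice bits and $w(n)$ witness bits, where $a$ and $w$ are polynomially bounded and polynomial-time computable. Then $L\in\mathrm P/O(a(n)+w(n)+n)$.

Applying this to Theorem 2(a), with $R=1$ and certificates padded to a fixed length, extends his conditional result from $k=2$ to every constant arity.

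**Corollary 10.** Under $\mathsf U$, $k\text{-mc}\subseteq\mathrm P/O(n)$ for every constant $k$.

We have not determined whether the additive $O(\log n)$ in Theorem 1 is necessary, or whether that bound can be attained with linear certificates. We also leave open whether the factor $\log^*k$ in Theorem 3 can be removed.
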